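\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hamiltonian flows for all mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

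\begin{abstract}
We prove that every mapping class of a closed surface acts on Teichm\"uller space as the time one map of a complete, real analytic, autonomous Hamiltonian flow for the Weil-Petersson form. Farre obtained such a flow for a suitable power of a pseudo-Anosov mapping class. Our result comes from global symplectic normal forms. Finite subgroups of the mapping class group act linearly in suitable global Darboux coordinates. A mapping class of infinite order is conjugate to a translation of $\RR^{6g-6}$ if and only if none of its positive powers is a multi-twist whose exponents all have the same sign. We also prove the cosine formula for the Poisson bracket of the lengths of H\"older cocycles on any two transverse geodesic laminations, removing Farre's genericity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $S$ be a closed oriented surface of genus $g\ge 2$, and put $n=3g-3$. The mapping class group $\Mod(S)$ acts on the Teichm\"uller space $\T(S)$ by symplectomorphisms of the Weil-Petersson form $\omega$. We call $F:\T(S)\to\RR$ a \emph{Hamiltonian potential} for $\varphi\in\Mod(S)$ if the Hamiltonian flow of $F$ is complete and its time one map is the action of $\varphi$. The classical example is $\frac12\ell_\gamma^2$, where $\ell_\gamma$ is the length of a simple closed curve. By Wolpert's duality between lengths and twists \cite{Wol}, it is a potential for one of the two Dehn twists about $\gamma$, which we denote by $D_\gamma$.

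Farre \cite{Far} asked whether other mapping classes have potentials. For pseudo-Anosov $\varphi$, he found explicit potentials for a power $\varphi^k$, quadratic in the lengths of transverse H\"older cocycles \cite[Theorem 1.1 and \S3]{Far}. The power is chosen so that $\varphi^k$ preserves a maximal lamination and acts on the corresponding shear coordinates without negative eigenvalues. Our first theorem answers the question for all mapping classes, with no passage to a power. Throughout, \emph{analytic} means real analytic.

\begin{theorem}\label{thm:main}
Every $\varphi\in\Mod(S)$ has an analytic Hamiltonian potential $F:\T(S)\to\RR$. Moreover, $F$ is a linear combination of $3g-3$ analytic, $\varphi$-invariant, Poisson commuting functions that are independent on a dense open set.
\end{theorem}

This follows from a normal form for the action. A \emph{multi-twist} is a product $D_{\gamma_1}^{n_1}\cdots D_{\gamma_m}^{n_m}$, where $m\geq1$, the $\gamma_i$ are distinct and disjoint, and all $n_i\neq0$. It is \emph{positive} or \emph{negative} if all of the $n_i$ are. We give $\CC^d$ the form $\omega_0=\sum dx_j\wedge dy_j$, and we write points of $\CC\times\CC^{n-1}$ as $(\zeta,z)$ with $\zeta=x+iy$.

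\begin{theorem}\label{thm:normal}
For every $\varphi\in\Mod(S)$, an analytic symplectomorphism conjugates the action of $\varphi$ on $\T(S)$ to the following model, in which $U$ is a diagonal unitary matrix of finite order.
\begin{enumerate}
\item If $\varphi$ has finite order, the model is $z\mapsto Uz$ on $\CC^n$.
\item If a positive power of $\varphi$ is a positive multi-twist, the model is $(\zeta,z)\mapsto(\zeta+1,Uz)$ on the half-space $\{y>0\}\subset\CC\times\CC^{n-1}$.
\item If a positive power of $\varphi$ is a negative multi-twist, the model is $(\zeta,z)\mapsto(\zeta+1,Uz)$ on the half-space $\{y<0\}$.
\item In all other cases, the model is the translation $\sT(\zeta,z)=(\zeta+1,z)$ of $\CC\times\CC^{n-1}$.
\end{enumerate}
Mapping classes belonging to different cases are not conjugate by any smooth symplectomorphism of $\T(S)$.
\end{theorem}

In particular, any two pseudo-Anosov mapping classes are conjugate in the group of analytic symplectomorphisms of $\T(S)$, whereas a Dehn twist is not conjugate to its inverse. Case (1) holds for all finite groups.

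\begin{theorem}\label{thm:finite}
For every finite subgroup $G\le\Mod(S)$, there are a $G$-fixed point $o\in\T(S)$ and a $G$-equivariant analytic symplectomorphism from $(\T(S),\omega)$ onto the symplectic vector space $(T_o\T(S),\omega_o)$.
\end{theorem}

The second main result of \cite{Far} extends the cosine formula of Kerckhoff \cite{Ker} and Wolpert \cite{Wol} to transverse H\"older cocycles $\alpha_i\in\cH(\lambda_i)$. It assumes that both laminations are chain recurrent, that $\lambda_1$ completes a measurably generic measured lamination, and that $\alpha_1$ is a tangent direction at that measured lamination. Farre suggested that the restriction on $\lambda_1$ might be unnecessary \cite[Remark 1.3]{Far}. We remove all three assumptions.

\begin{theorem}\label{thm:cosine}
Let $\lambda_1$ and $\lambda_2$ be geodesic laminations with no common leaf. For all $\alpha_1\in\cH(\lambda_1)$, $\alpha_2\in\cH(\lambda_2)$ and $Z\in\T(S)$,
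\[\{\ell_{\alpha_1},\ell_{\alpha_2}\}(Z)=\iint_Z\cos(\lambda_1,\lambda_2)\,d\alpha_1d\alpha_2 .\]
\end{theorem}

The case in which one of the cocycles is a measure is treated in \cite{Gen} and \cite[Proposition 8.4]{Far}. For pairs of measures, Bridgeman-Labourie \cite{BL} and Jung \cite{Jung} have obtained formulas in higher rank. Our proof represents shear deformations by smooth closed forms. This device was used for curves and graphs by Fillastre-Seppi \cite{FS} (see also \cite{Ab}), and forms dual to individual geodesics appear in \cite{BL}.

\subsection{Motivation and questions}
Farre anticipated that quadratic polynomials in lengths should handle some power of any mapping class, and noted that this says little about periodic classes \cite[\S1.2]{Far}. The difficulty is that a mapping class need not preserve any maximal lamination. Our approach is to average vector fields. Global Darboux coordinates are determined, up to a linear map, by their Euler vector field. We construct such a vector field subject to a list of convex conditions, which survive averaging over a finite group.

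General linearization theorems do not give Theorem \ref{thm:finite}. McDuff's theorem on non-positively curved K\"ahler manifolds \cite{McD} assumes completeness, which fails for the Weil-Petersson metric. The theorem of Karshon-Ziltener \cite{KZ} assumes a proper momentum map, which a finite group acting on $\T(S)$ does not have. For descriptions of certain periodic classes in Fenchel-Nielsen coordinates, see \cite{BMR}.

Unlike Farre's potentials, ours are not given by a closed formula in general, although Remark \ref{rmk:explicit} gives one in a new case. It would be interesting to find more such formulas. We also leave open which matrices $U$ give conjugate maps within cases (2) and (3) of Theorem \ref{thm:normal}.

\subsection{Outline of the paper}
In \S\ref{sec:prelim} we recall shear coordinates and estimate traces in them. In \S\ref{sec:finite} we give a criterion for linearizing a vector field and prove Theorem \ref{thm:finite}. The same criterion is applied in \S\ref{sec:twist} to roots of multi-twists. In \S\ref{sec:pA} we treat the remaining mapping classes and prove Theorems \ref{thm:main} and \ref{thm:normal}. Theorem \ref{thm:cosine} is proved in \S\ref{sec:cosine}, which is independent of \S\S\ref{sec:finite}--\ref{sec:pA}.

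\section{Preliminaries on shear coordinates}\label{sec:prelim}

This section fixes notation and constructs the convex functions that will control our vector fields. We normalize $\omega$ as in \cite{Far}. The Hamiltonian vector field of $F$ is defined by $\omega(X_F,\cdot)=dF$, and $\{F,F'\}=\omega(X_F,X_{F'})$. On $\CC$ we have $X_y=\partial_x$ and $X_x=-\partial_y$, and the flow of $\frac12|z|^2$ is $z\mapsto e^{-is}z$.

\subsection{Shear coordinates}
For a geodesic lamination $\lambda$, let $\cH(\lambda)$ be the vector space of its transverse cocycles, or equivalently of its transverse H\"older distributions \cite{Bon2}. Each $\alpha\in\cH(\lambda)$ has a length function $\ell_\alpha$ on $\T(S)$. When $\lambda$ is maximal, $\cH(\lambda)$ has dimension $2n$ and carries Thurston's symplectic form $\omega_{\Th}$. The transverse measures are the non-negative combinations of finitely many ergodic measures $\mu_1,\dots,\mu_m$, which are linearly independent and span an isotropic subspace.

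\begin{theorem}[Bonahon \cite{Bon1}, S\"ozen-Bonahon \cite{SB}]\label{thm:shear}
For maximal $\lambda$, the shear map $\sigma_\lambda$ is an analytic symplectomorphism from $(\T(S),\omega)$ onto the cone
\[\cH^+(\lambda)=\{\sigma\in\cH(\lambda):\omega_{\Th}(\mu_i,\sigma)>0\text{ for }i=1,\dots,m\}\]
with the form $\omega_{\Th}$. For every $\alpha\in\cH(\lambda)$ we have $\ell_\alpha=\omega_{\Th}(\alpha,\sigma_\lambda)$.
\end{theorem}

We often identify $\T(S)$ with $\cH^+(\lambda)$. Extending $\mu_1,\dots,\mu_m$ to a symplectic basis gives global coordinates, linear in $\sigma$,
\begin{equation}\label{eqn:darboux}
(\ell,t,v):\T(S)\xrightarrow{\ \cong\ }B\times\RR^m\times V,\qquad \omega=\sum_{i=1}^m dt_i\wedge d\ell_i+v^*\omega_0,
\end{equation}
where $B=\RR_{>0}^m$, $V=\CC^{n-m}$ and $\ell_i=\ell_{\mu_i}$. The factor $B\times\RR^m$ is the cotangent bundle $T^*B$, so every change of coordinates on $B$ lifts to a change of Darboux coordinates.

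Every non-empty multi-curve $\gamma_1\cup\dots\cup\gamma_m$ is the set of closed leaves of a maximal lamination with finitely many leaves: triangulate the complementary pieces by ideal triangles spiraling to their boundaries. For this lamination, $\mu_i=\gamma_i$.

\subsection{Traces}
For a finite collection $\Delta$ of simple closed curves filling $S$, define
\[L_\Delta=\log\sum_{\delta\in\Delta}2\cosh(\ell_\delta/2).\]
This function is analytic, at least $\log 2$, and proper \cite[Lemma 3.1]{Ker}. Convexity of lengths in shear coordinates is known from \cite{BBFS,The,Gen}. We also need a growth estimate, and we derive both from the description of holonomy by horocyclic paths, which goes back to Thurston \cite{Thu}.

\begin{lemma}\label{lem:trace}
Let $\lambda$ be a maximal lamination with finitely many leaves, whose closed leaves have lengths $\ell_1,\dots,\ell_m$. Fix a norm on $\cH(\lambda)$ and put $N(\sigma)=1+\|\sigma\|+\sum_i\log^+(1/\ell_i(\sigma))$. Then on $\cH^+(\lambda)$:
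\begin{enumerate}
\item $L=L_\Delta$ is convex, and $e^L$ has positive definite Hessian;
\item $C^{-1}N\le L\le CN$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that each $2\cosh(\ell_\delta/2)$ is a countable sum of exponentials of linear functions of $\sigma$, and is at most $e^{CN}$. This is clear if $\delta$ is a leaf, since then $\ell_\delta$ is linear.

Otherwise, view $\delta$ as a deck transformation with oriented axis $\tilde\delta$. Orient the leaves of $\tilde\lambda$ crossing $\tilde\delta$ so that they point to its left. Let $R_0$ be a complementary triangle that $\tilde\delta$ enters through the side $g_0$. Between $g_0$ and $\delta g_0$, the axis crosses finitely many lifts of closed leaves. On each side of such a lift, all nearby leaves share one endpoint with it. Hence there are leaves $g_0,g_1,\dots,g_r=\delta g_0$, crossed in this order and including those lifts, such that $g_{j-1}$ and $g_j$ are asymptotic for each $j$. These choices do not depend on $\sigma$.

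Let $p_0$ be the point where the inscribed circle of $R_0$ touches $g_0$. Join $p_{j-1}$ to a point $p_j\in g_j$ by a horocyclic arc centered at the common endpoint of $g_{j-1}$ and $g_j$. By the definition of the shear cocycle, this path enters a triangle $R$ at signed distance $\sigma(R_0,R)$ from the point of tangency of the inscribed circle of $R$. The horocyclic arc between two such points of tangency has length $1$. Thus the $j$th arc has length
\[h_j=\sum_R e^{\pm\sigma(R_0,R)},\]
where $R$ runs over the triangles crossed between $g_{j-1}$ and $g_j$, and the sign depends only on $j$. Likewise, $\delta p_0$ lies at signed distance $s=\sigma(R_0,\delta R_0)$ from $p_r$. Following the unit tangent vectors to the oriented leaves along the path, we see that $\delta$ is conjugate to
\[M_1\cdots M_r\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad M_j=\begin{pmatrix}1&h_j\\0&1\end{pmatrix}\text{ or }\begin{pmatrix}1&0\\h_j&1\end{pmatrix},\]
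according as the $j$th center lies to the left or to the right of $\tilde\delta$. Expanding the trace gives the required sum.

If the series for $h_j$ is infinite, its triangles accumulate on a lift of a closed leaf, of length $\ell_i$ say. They form finitely many forward orbits under a generator of the stabilizer of that lift, and this generator multiplies their contributions by $e^{-\ell_i}$. So $h_j$ is a finite sum of exponentials of linear functions, divided by $1-e^{-\ell_i}$. Since $-\log(1-e^{-\ell_i})\le 1+\log^+(1/\ell_i)$, the trace is at most $e^{CN}$. This proves the upper bound in (2).

We now have $e^L=\sum_k e^{\xi_k}$ with $\xi_k$ linear, so $L$ is convex by H\"older's inequality. By Dini's theorem the series converges locally uniformly. The same is then true for complex $\sigma$ with real part in $\cH^+(\lambda)$, so we may differentiate term by term. The Hessian of $e^L$ in a direction $u\ne0$ is $\sum_k\xi_k(u)^2e^{\xi_k}$. If this vanished, $L$ would be constant on the intersection of a line with $\cH^+(\lambda)$, contradicting properness. This proves (1).

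For the lower bound, note that each closed leaf is crossed by some $\delta\in\Delta$. The collar lemma gives $\sinh(\ell_\delta/2)\sinh(\ell_i/2)\ge1$, and so $\log^+(1/\ell_i)\le L$. Finally, let $o$ minimize $L$ and let $d$ be the diameter of the compact set $\{L\le L(o)+1\}$. Convexity gives $\|\sigma-o\|\le d\max\{1,L(\sigma)-L(o)\}$. Hence $N\le CL$.
\end{proof}

\section{Radial vector fields and finite groups}\label{sec:finite}

The goal of this section is Theorem \ref{thm:finite}. We first give conditions under which a vector field is the Euler field of a global Darboux chart, and then construct an invariant vector field satisfying them.

\subsection{A linearization criterion}
Let $(M,\omega)$ be an analytic symplectic manifold, let $o\in M$, and let $K:M\to\RR_{>0}$ be smooth with compact sublevel sets. We call an analytic vector field $Y$ \emph{radial} for $(K,o)$ if
\begin{enumerate}
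\item[(R1)] $\mathcal L_Y\omega=2\omega$, $Y(o)=0$, and the linear part of $Y$ at $o$ is the identity;
\item[(R2)] $0<dK(Y)\le CK$ on $M\setminus\{o\}$, for some constant $C$.
\end{enumerate}
The radial vector fields form a convex set. This set is preserved by any analytic symplectomorphism preserving $K$ and $o$.

The following lemma is a global form of Poincar\'e's linearization theorem. The use of such vector fields to produce Darboux charts is standard; see \cite{Mei}.

\begin{lemma}\label{lem:linear}
Let $Y$ be radial. Then its flow $\phi_s$ is complete, and there is a unique analytic diffeomorphism $\Psi:M\to T_oM$ with $d\Psi_o=\id$ and $\Psi\circ\phi_s=e^s\Psi$. Moreover:
\begin{enumerate}
\item $\Psi$ takes $\omega$ to the constant form $\omega_o$;
\item if an analytic diffeomorphism $f$ takes $Y$ to a radial field $Y'$, then $\Psi'\circ f=df_o\circ\Psi$;
\item if $Y$ and $o$ vary in an analytic family, then so does $\Psi$.
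\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), $K$ does not increase along backward orbits and grows at most exponentially along forward orbits. So the flow is complete. The backward limit set of an orbit is non-empty and invariant, and $K$ is constant on it. By (R2) it equals $\{o\}$.

In an analytic chart centered at $o$, extend $Y$ holomorphically to a small complex ball on which $|Y(p)-p|\le C'|p|^2\le|p|/4$. On this ball $|\phi_{-s}p|\le e^{-3s/4}|p|$ for $s\geq0$, and therefore
\[\Big|\frac{d}{ds}\,e^s\phi_{-s}p\Big|\le C'e^{-s/2}|p|^2 .\]
Thus $e^s\phi_{-s}$ converges uniformly as $s\to\infty$ to a holomorphic map $\Psi(p)=p+O(|p|^2)$, and $\Psi\circ\phi_{-s}=e^{-s}\Psi$. Extend $\Psi$ to $M$ by the formula $\Psi=e^s\Psi\circ\phi_{-s}$, with $s$ large. The extension is an analytic local diffeomorphism. It is injective because any two points flow back into a neighborhood of $o$ on which $\Psi$ is injective. It is surjective because its image contains a neighborhood of $0$ and is invariant under dilations.

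A differentiable map of vector spaces that commutes with dilations is linear. This gives uniqueness and (2). Dilation by $e^s$ multiplies $\Psi_*\omega$ by $e^{2s}$, so the coefficients of $\Psi_*\omega$ are invariant under dilations and hence constant. This gives (1). Finally, the estimates above are locally uniform in complexified parameters, which gives (3).
\end{proof}

\subsection{Finite groups}
In shear coordinates, the vector field $\sigma-o$ satisfies (R1), but some of its orbits leave $\cH^+(\lambda)$ in finite time. We correct this by moving the center toward the boundary of the cone as $L_\Delta$ increases.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $\Delta$ to be $G$-invariant, and put $L=L_\Delta$. Let $\lambda$ be a maximal lamination with finitely many leaves, exactly one of which is closed. The length $\ell$ of that leaf is a linear function on $\cH(\lambda)$, and $\T(S)$ is the half-space $\{\ell>0\}$. By Lemma \ref{lem:trace}, $L$ has a unique minimum point $o$. As in Kerckhoff's proof of Nielsen realization, $o$ is fixed by $G$. Put $r_0=L(o)$, and for $r\ge r_0$ let
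\[a(r)=\min\{\ell(\sigma):L(\sigma)\le r\}>0 .\]
Since $L$ is proper, $a$ is lower semicontinuous.

\begin{claim}\label{clm:center}
There is an analytic map $u:\RR\to\cH(\lambda)$ such that, for every $r>r_0$, the point $c(r)=o+(r-r_0)^2u(r)$ satisfies
\begin{equation}\label{eqn:center}
0<\ell(c)<2a(r)\qquad\text{and}\qquad L(c)<r .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:center}]
Let $W\subset\RR\times\cH(\lambda)$ consist of the pairs $(r,u)$ such that either $r\le r_0$, or $c=o+(r-r_0)^2u$ satisfies \eqref{eqn:center}. The set $W$ is open. At points with $r>r_0$, this follows from the semicontinuity of $a$. Near a point with $r=r_0$, we use in addition that $L(c)-r_0=O((r-r_0)^2)$ and that $\ell(c)$ is close to $\ell(o)=a(r_0)$.

The slices of $W$ with $r$ fixed are convex. They are also non-empty: for $r>r_0$, take a point realizing $a(r)$ and move it slightly toward $o$. A partition of unity now gives a continuous map $u$ with graph in $W$. By Whitney's approximation theorem \cite{Whi}, $u$ is approximated by analytic maps to within any positive continuous function. So we may take $u$ analytic.
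\end{proof}

Define $f(\sigma)=\omega_{\Th}\big(c(L(\sigma)),\sigma\big)$ and
\[Y_0(\sigma)=\sigma-X_f(\sigma)=\sigma-c(L)-\omega_{\Th}\big(c'(L),\sigma\big)X_L .\]
We check that $Y_0$ is radial for $(L,o)$. It differs from the Euler field by a Hamiltonian field, so $\mathcal L_{Y_0}\omega=2\omega$. Near $o$ we have $L-r_0=O(\|\sigma-o\|^2)$. Since $c(r_0)=o$ and $c'(r_0)=0$, it follows that $Y_0=\sigma-o+O(\|\sigma-o\|^2)$. This is (R1).

Let $\sigma\ne o$, and write $r=L(\sigma)$ and $c=c(r)$. Since $dL(X_L)=0$, convexity gives
\[dL(Y_0)=dL_\sigma(\sigma-c)\ge L(\sigma)-L(c)>0 .\]
For the upper bound, put $\sigma'=\sigma+\frac12(\sigma-c)$. We have $\ell(c)<2a(r)\le2\ell(\sigma)$, so $\ell(\sigma')>\frac12\ell(\sigma)$. In particular $\sigma'\in\cH^+(\lambda)$. By Lemma \ref{lem:trace}(2), the quantities $\|\sigma\|$, $\|c\|$ and $\log^+(1/\ell(\sigma))$ are at most $Cr$. Hence $N(\sigma')$ and $L(\sigma')$ are at most $C'r$, with $C'$ independent of $\sigma$. By convexity again,
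\[dL_\sigma(\sigma-c)\le2\big(L(\sigma')-L(\sigma)\big)\le2C'L(\sigma).\]
This is (R2).

The average $Y=\frac1{|G|}\sum_{\varphi\in G}\varphi_*Y_0$ is radial and $G$-invariant. Lemma \ref{lem:linear} provides the required symplectomorphism.
\end{proof}

\section{Roots of multi-twists}\label{sec:twist}

In this section we assume that $\varphi^k=D_{\gamma_1}^{n_1}\cdots D_{\gamma_m}^{n_m}$ is a multi-twist for some $k\ge1$. We factor $\varphi$ into a twist flow and a periodic symplectomorphism. We linearize the periodic factor first on the quotient by the twist flows, and then on $\T(S)$.

Use the coordinates \eqref{eqn:darboux} of a maximal lamination with finitely many leaves whose closed leaves are the $\gamma_i$. A multi-twist determines its curves and exponents \cite[Chapter 3]{FM}, and $\varphi$ commutes with $\varphi^k$. So $\varphi$ permutes the $\gamma_i$ and preserves the exponents. Therefore
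\[H=\frac1{2k}\sum_{i=1}^m n_i\ell_i^2\]
is $\varphi$-invariant. Its flow $h_s$ commutes with $\varphi$, and $h_k=\varphi^k$. The analytic symplectomorphism $f=\varphi\circ h_{-1}$ thus satisfies $f^k=\id$.

We have $\ell\circ f=P\ell$ for a permutation matrix $P$. For $a\in\RR^m$, the translation $E_a:t\mapsto t+a$ is the time one map of $\sum a_i\ell_i$. Hence
\begin{equation}\label{eqn:normalize}
f\circ E_a=E_{Pa}\circ f .
\end{equation}
It follows that $f$ and $\varphi$ descend to the same map $\bar f(b,v)=(Pb,f_b(v))$ of $B\times V$. On a level set of $\ell$, the form $\omega$ restricts to $v^*\omega_0$. So each $f_b$ is a symplectomorphism of $V$.

\begin{lemma}\label{lem:fiber}
There are an analytic map $w:B\times V\to V$ and a unitary matrix $A$ of finite order such that each $w(b,\cdot)$ is a symplectomorphism of $V$ and $w\circ\bar f=Aw$.
\end{lemma}

\begin{proof}
For a filling collection $\Delta$, put $\bar L_\Delta(b,v)=\min_tL_\Delta(b,t,v)$. By properness and Lemma \ref{lem:trace}(1), the minimum is attained at a unique, non-degenerate critical point. So $\bar L_\Delta$ is analytic. It is convex, and the Hessian of $\exp\bar L_\Delta$ is positive definite, being a Schur complement of the Hessian of $\exp L_\Delta$. By Lemma \ref{lem:trace}(2), for each fixed $b$ the function $\bar L_\Delta(b,v)$ is bounded above and below by positive multiples of $1+|v|$. All of these properties pass to
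\[K=\log\sum_{j=0}^{k-1}\exp\bar L_{\varphi^j\Delta}.\]
Since $\bar L_{\varphi^j\Delta}=\bar L_\Delta\circ\bar f^{-j}$, the function $K$ is $\bar f$-invariant.

Each $K_b=K(b,\cdot)$ has a unique minimum point $o(b)$, which is non-degenerate. So $o(b)$ is analytic in $b$, and $f_b(o(b))=o(Pb)$. For $v\ne o(b)$, convexity and linear growth give
\[0<K_b(v)-K_b(o(b))\le (dK_b)_v\big(v-o(b)\big)\le K_b\big(2v-o(b)\big)\le C_bK_b(v).\]
Thus the vector field $v-o(b)$ on $V$ is radial for $(K_b,o(b))$. Regard these fields as a single vertical field on $B\times V$, and average it under the powers of $\bar f$. We obtain an analytic family of radial fields $Y_b$ with $(f_b)_*Y_b=Y_{Pb}$. Lemma \ref{lem:linear} gives an analytic family of symplectomorphisms $\Psi_b:V\to T_{o(b)}V=V$ such that
\[\Psi_{Pb}\circ f_b=A(b)\Psi_b,\qquad A(b)=(df_b)_{o(b)}\in\mathrm{Sp}(V).\]

It remains to make $A(b)$ constant. The map $(b,v)\mapsto(Pb,A(b)v)$ generates an action of $\ZZ/k\ZZ$ on the symplectic vector bundle $B\times V\to B$. Averaging the trivial connection gives an invariant analytic symplectic connection. Let $\Pi_b$ be its parallel transport along the segment from $b$ to the $P$-fixed point $b_0=(1,\dots,1)$. Then $\Pi_{Pb}A(b)=A(b_0)\Pi_b$, so we may take $w(b,v)=\Pi_b\Psi_b(v)$ and $A=A(b_0)$. Since $A$ has finite order, it becomes unitary after a linear symplectic change of the coordinate $w$.
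\end{proof}

\begin{lemma}\label{lem:lift}
There are analytic coordinates $(\ell,\tau,w):\T(S)\xrightarrow{\cong}B\times\RR^m\times V$ in which
\[\omega=\sum d\tau_i\wedge d\ell_i+w^*\omega_0\qquad\text{and}\qquad f(\ell,\tau,w)=(P\ell,P\tau,Aw).\]
\end{lemma}

\begin{proof}
The form $\eta=v^*\omega_0-w^*\omega_0$ on $B\times V$ has an analytic primitive $\theta$. Since $\eta$ vanishes on the fibers $\{b\}\times V$, the restriction of $\theta$ to each fiber is closed. After subtracting the differential of the analytic function $\int_0^1\theta_{(b,sv)}(0,v)\,ds$, we may assume that $\theta$ vanishes on the fibers. Then $\theta=\sum a_i(b,v)\,db_i$. With $t'=t+a(\ell,v)$, we obtain
\[\sum dt_i'\wedge d\ell_i=\omega-w^*\omega_0 .\]
The right side is $f$-invariant and $P$ is orthogonal. So the same identity holds with $t'$ replaced by $P^{-j}(t'\circ f^j)$, and hence with $t'$ replaced by
\[\tau=\frac1k\sum_{j=0}^{k-1}P^{-j}(t'\circ f^j).\]
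By construction $\tau\circ f=P\tau$. By \eqref{eqn:normalize}, $\tau\circ E_a=\tau+a$, so $\tau-t$ is a function of $(\ell,v)$. Thus $(\ell,\tau,w)$ are global coordinates.
\end{proof}

\begin{proposition}\label{prop:twist}
A root of a multi-twist has the normal form stated in Theorem \ref{thm:normal}.
\end{proposition}

\begin{proof}
We make $H$ one of the coordinates on $B$. Put $q_i=|n_i|\ell_i^2/2k$ and $I_\pm=\{i:\pm n_i>0\}$. For each non-empty $I_\pm$, replace the coordinates $(q_i)_{i\in I_\pm}$ by their sum $H_\pm>0$ together with the orthogonal projection of $(\log q_i)_{i\in I_\pm}$ to the subspace where the entries sum to zero. If both sets are non-empty, further replace $(H_+,H_-)\in\RR_{>0}^2$ by $(H_+-H_-,\log(H_+H_-))\in\RR^2$. We obtain an analytic diffeomorphism
\[B\to J\times\RR^{m-1}\]
with first coordinate $y=H$. Here $J$ is $\RR_{>0}$ for a positive multi-twist, $\RR_{<0}$ for a negative one, and $\RR$ otherwise. In the new coordinates, $P$ fixes $y$ and acts orthogonally on $\RR^{m-1}$.

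Lift this change of coordinates to the factor $T^*B$ in Lemma \ref{lem:lift}. This identifies $\T(S)$ with $\{y\in J\}\subset\CC\times\CC^{n-1}$. We have $f(\zeta,z)=(\zeta,Uz)$ for a unitary $U$ of finite order, and $h_s(\zeta,z)=(\zeta+s,z)$. Hence $\varphi(\zeta,z)=(\zeta+1,Uz)$. After a unitary change of coordinates, $U=\diag(e^{-i\theta_j})$.

If $J=\RR$, we can also remove $U$. Put $U^s=\diag(e^{-is\theta_j})$ and $Q(z)=\frac12\sum\theta_j|z_j|^2$. The time one map of the function $-xQ(z)$ is
\[(x,y,z)\mapsto\big(x,\ y+Q(z),\ U^{-x}z\big),\]
and it conjugates $\varphi$ to $\sT$.
\end{proof}

\section{Translations and Hamiltonian flows}\label{sec:pA}

We now treat mapping classes with a pseudo-Anosov piece. We then distinguish the models from one another and finish the proofs of Theorems \ref{thm:main} and \ref{thm:normal}.

\subsection{Pseudo-Anosov pieces}
The length of a projectively invariant measured lamination will supply the coordinate $x$ in the following lemma.

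\begin{lemma}\label{lem:translation}
A smooth symplectomorphism $\varphi$ of $\CC\times\CC^{n-1}$ with $x\circ\varphi=x+1$ is conjugate to $\sT$ by a smooth symplectomorphism.
\end{lemma}

\begin{proof}
A symplectomorphism preserving $x$ commutes with the flow of $X_x=-\partial_y$. It therefore has the form
\begin{equation}\label{eqn:gauge}
(x,y,z)\mapsto\big(x,\ y+a(x,z),\ \kappa_x(z)\big),
\end{equation}
where $\kappa_x$ is a smooth family of symplectomorphisms of $\CC^{n-1}$. Conversely, for any such family, the pullback of $\omega_0$ under $(x,z)\mapsto\kappa_x(z)$ is $\omega_0+dx\wedge\beta_x$, where each $\beta_x$ is a closed $1$-form on $\CC^{n-1}$. The map \eqref{eqn:gauge} is symplectic exactly when $d_za=-\beta_x$. This equation has a unique solution for each prescribed smooth function $a(x,0)$.

Write $\psi=\varphi\sT^{-1}$ in the form \eqref{eqn:gauge}, with family $\psi_x$. Every symplectomorphism $\kappa$ of $\CC^{n-1}$ is joined to the identity by a smooth path of symplectomorphisms. Indeed, translate so that $\kappa(0)=0$, use the Alexander isotopy $s^{-1}\kappa(sz)$ to reach a linear map, and recall that the linear symplectic group is connected. So there is a smooth family $\kappa_x$ equal to the identity for $x\le\frac13$ and to $\psi_x$ for $x\ge\frac23$. Choosing $a(x,0)$ accordingly, we get a symplectomorphism $\Theta_0$ preserving $x$ that equals the identity for $x\le\frac13$ and equals $\psi$ for $x\ge\frac23$.

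For $j\in\ZZ$, define $\Theta=\varphi^j\Theta_0\sT^{-j}$ on $\{j\le x\le j+1\}$. Near $x=j$, both adjacent definitions equal $\varphi^j\sT^{-j}$. Thus $\Theta$ is a smooth symplectomorphism, and $\Theta\sT=\varphi\Theta$.
\end{proof}

To obtain an analytic conjugacy we use the uniqueness of analytic structures on symplectic manifolds, which need not be compact.

\begin{theorem}[Kutzschebauch-Loose \cite{KL}]\label{thm:KL}
Two analytic symplectic manifolds that are smoothly symplectomorphic are analytically symplectomorphic.
\end{theorem}

\begin{proposition}\label{prop:pA}
If $\varphi$ has infinite order and no positive power of $\varphi$ is a multi-twist, then an analytic symplectomorphism $\T(S)\to\CC^n$ conjugates $\varphi$ to $\sT$.
\end{proposition}

\begin{proof}
By the Nielsen-Thurston classification \cite[Chapter 13]{FM}, some power $\varphi^k$ preserves each component of the complement of the canonical reduction system and is pseudo-Anosov on at least one. Let $\nu$ be the attracting measured lamination on such a component, so that $\varphi^k\nu=\Lambda^k\nu$ with $\Lambda>1$. The supports of the $\varphi^j\nu$ are pairwise equal or disjoint. Hence $\mu=\sum_{j=0}^{k-1}\Lambda^{-j}\varphi^j\nu$ is a measured lamination, and $\varphi\mu=\Lambda\mu$. Since $\ell_\mu\circ\varphi=\ell_{\varphi^{-1}\mu}$, the function $x=-\log\ell_\mu/\log\Lambda$ satisfies $x\circ\varphi=x+1$.

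Take the coordinates \eqref{eqn:darboux} of any maximal lamination containing the support of $\mu$. This lamination need not be invariant. After reordering and rescaling its ergodic measures, $\ell_\mu=\ell_1+\dots+\ell_r$ for some $r\ge1$. The map
\[\big(x,\ \log(\ell_2/\ell_1),\dots,\log(\ell_r/\ell_1),\ \log\ell_{r+1},\dots,\log\ell_m\big):B\to\RR^m\]
is a diffeomorphism. Its cotangent lift identifies $\T(S)$ symplectically with $\CC\times\CC^{n-1}$, with $x$ as the first real coordinate. Lemma \ref{lem:translation} now applies.

It follows that the analytic symplectic manifolds $\T(S)/\langle\varphi\rangle$ and $\CC^n/\langle\sT\rangle$ are smoothly symplectomorphic. By Theorem \ref{thm:KL}, there is an analytic symplectomorphism between them. A lift to the universal covers conjugates $\varphi$ to $\sT$ or to $\sT^{-1}$. In the second case, compose it with $-\id$.
\end{proof}

\begin{remark}\label{rmk:explicit}
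Suppose that $\varphi$ is pseudo-Anosov, that $\mu$ is maximal, and that $\varphi$ is diagonalizable over $\RR$ on $\cH(\mu)$, with eigenvalues of either sign. Take a symplectic basis $\alpha_i,\beta_i$ of eigenvectors with eigenvalues $\Lambda_i,\Lambda_i^{-1}$, where $\alpha_1=\mu$. Put $a_i=\log|\Lambda_i|/\log\Lambda$. Then $\varphi^{-1}$ has the potential
\[\sum_{i=1}^n\log|\Lambda_i|\,\ell_{\alpha_i}\ell_{\beta_i}+\frac\pi2\sum_{\Lambda_i<0}\Big(\ell_\mu^{-2a_i}\ell_{\alpha_i}^2+\ell_\mu^{2a_i}\ell_{\beta_i}^2\Big).\]
When all $\Lambda_i>0$, this is the formula of \cite[Theorem 1.1]{Far}. To verify it, let $F_0$ denote the first sum. The pair $(\log\ell_\mu/\log\Lambda,F_0)$ and the pairs $(\ell_\mu^{-a_i}\ell_{\alpha_i},\ell_\mu^{a_i}\ell_{\beta_i})$ for $i\ge2$ are global Darboux coordinates. The map $\varphi^{-1}$ adds $(1,0)$ to the first pair and multiplies the $i$th pair by the sign of $\Lambda_i$.
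\end{remark}

\subsection{Distinguishing the models}
We use the following restriction on Lagrangian flux. It is needed only for the last sentence of Theorem \ref{thm:normal}. The \emph{periods} of a Lagrangian torus in $\CC^n$ are the integrals of a primitive of $\omega_0$ over a basis of its first homology.

\begin{theorem}[{\cite[\S6]{STV}; see also \cite{EGM}}]\label{thm:flux}
There is no isotopy of embedded Lagrangian tori $\mathbb T_s\subset\CC^n$, $0\le s\le1$, such that $\mathbb T_0$ is the product of $n$ round circles enclosing area $1$ and the corresponding periods of $\mathbb T_s$ are $(1-s,1,\dots,1)$.
\end{theorem}

In the terms of \cite[Theorem A and Proposition C]{STV}, such an isotopy would lie in a large $\CC P^n$. Their disk area invariant of $\mathbb T_s$ would then be positive and concave on $[0,1]$ and equal to $1-s$ for small $s$, which is impossible.

\begin{proposition}\label{prop:distinct}
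Let $J_1,J_2\in\{\RR_{>0},\RR_{<0},\RR\}$, and let $U_1,U_2$ be unitary of finite order. If the maps $(\zeta,z)\mapsto(\zeta+1,U_jz)$ of $\{y\in J_j\}$ are conjugate by a smooth symplectomorphism, then $J_1=J_2$.
\end{proposition}

\begin{proof}
Passing to a common $k$th power and applying $(x,y)\mapsto(x/k,ky)$, we may assume that both maps are $\sT$. Suppose that $J_1\ne J_2$. We may exchange the indices, and we may replace both $J_j$ by $-J_j$, by inverting the maps and conjugating by $-\id$. So assume that $J_1=\RR_{>0}$ and $J_2\supset\RR_{<0}$.

The conjugacy induces a symplectomorphism between the quotients $M_j=\{y\in J_j\}/\langle\sT\rangle$ that preserves the cohomology class of $dx$. On $M_2$, the vector field $-\partial_y$ is forward complete and $\omega_0(-\partial_y,\cdot)=dx$. So $M_1$ carries a forward complete vector field $\xi$ for which $\omega_0(\xi,\cdot)$ is closed and cohomologous to $dx$.

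The map $x+iy\mapsto\sqrt{y/\pi}\,e^{-2\pi ix}$ identifies $M_1$ symplectically with $(\CC\setminus\{0\})\times\CC^{n-1}$, which contains $\mathbb T_0$. Let $\mathbb T_s$ be the image of $\mathbb T_0$ under the flow of $\xi$. By Cartan's formula, the period over a cycle changes at a constant rate, equal to the integral of $dx$ over that cycle. So the periods of $\mathbb T_s$ are $(1-s,1,\dots,1)$ for all $s\ge0$. This contradicts Theorem \ref{thm:flux}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
A linear symplectic map of finite order is diagonal and unitary in a suitable symplectic basis. So Theorem \ref{thm:finite} gives case (1). Propositions \ref{prop:twist} and \ref{prop:pA} give the other cases. Only the model in case (1) has a fixed point, and Proposition \ref{prop:distinct} distinguishes the other three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
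Use the coordinates of Theorem \ref{thm:normal}, and write $U=\diag(e^{-i\theta_j})$. In case (1), take $F=\frac12\sum\theta_j|z_j|^2$. In the other cases, take
\[F=y+\tfrac12\sum\theta_j|z_j|^2,\]
with all $\theta_j=0$ in case (4). The flows are $z\mapsto U^sz$ and $(\zeta,z)\mapsto(\zeta+s,U^sz)$, respectively. They are complete on the model spaces and equal $\varphi$ at time one. The commuting functions are the $|z_j|^2$, together with $y$ in cases (2)--(4).
\end{proof}

\section{A cosine formula}\label{sec:cosine}

In this section we prove Theorem \ref{thm:cosine}. We represent each shear vector field by a smooth closed form and compute the symplectic pairing directly, without approximating by measured laminations.

\subsection{Currents and cocycles}
Write $Z=\HH^2/\Gamma$. Let $\cG$ be the space of unoriented geodesics of $\HH^2$, and let $\DG\subset\cG\times\cG$ be the open set of pairs that cross transversally. A cocycle $\alpha\in\cH(\lambda)$ is a $\Gamma$-invariant H\"older distribution on $\cG$ supported on $\tilde\lambda$ \cite{Bon2}. We will only evaluate it on smooth functions.

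The group $\Gamma$ acts freely and properly on $\DG$, so $\alpha_1\otimes\alpha_2$ descends to a distribution on $\DG/\Gamma$. Its value on $\sum_{\gamma\in\Gamma}u\circ\gamma$ is $(\alpha_1\otimes\alpha_2)(u)$, for $u\in C_c^\infty(\DG)$. If $\lambda_1$ and $\lambda_2$ have no common leaf, their angles of intersection are bounded away from $0$ and $\pi$, so this distribution has compact support. The integral in Theorem \ref{thm:cosine} is its value on $\cos(g,h)$, the cosine of the counterclockwise angle from $g$ to $h$ (see \cite[\S7]{Far}). We denote it by $\Cos(\alpha_1,\alpha_2)$.

For an oriented geodesic $g$, let $\xi_g\in\mathfrak{sl}_2\RR$ generate the unit speed translation along $g$. Normalize the invariant form on $\mathfrak{sl}_2\RR$ by $\langle\xi_g,\xi_g\rangle=1$. If $g$ and $h$ cross and their directions form a positive basis, then $\langle\xi_g,\xi_h\rangle=\cos(g,h)$. We use two facts about the identification $T_Z\T(S)=H^1(\Gamma;\mathfrak{sl}_2\RR)$.
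\begin{itemize}
\item The form $\omega$ is a constant multiple of the cup product pairing \cite{Gol}. On closed equivariant $1$-forms, this pairing is $\int_Z\langle\Omega\wedge\Omega'\rangle$.
\item Let $\lambda$ be maximal and $p\in\HH^2\setminus\tilde\lambda$. The shear vector $X_{\ell_\alpha}=(\sigma_\lambda^{-1})_*\alpha$ is represented, up to a universal sign, by the cocycle
\begin{equation}\label{eqn:cocycle}
\gamma\mapsto\int_{[p,\gamma p]}\xi_g\,d\alpha(g),
\end{equation}
where the leaves crossing $[p,\gamma p]$ are oriented with $\gamma p$ on their left. This is the derivative of Bonahon's shear deformation, computed in \cite{SB} and written as an integral by means of \cite[Theorem 10]{Bon2}.
\end{itemize}
If $\lambda$ is not maximal, we apply the second fact to any maximal lamination containing it.

\subsection{Smooth representatives}
Fix $\epsilon>0$ and a smooth odd function $\chi:\RR\to\RR$ with $\chi(s)=\frac12$ for $s\ge\epsilon$. For an oriented geodesic $g$, let $d_g$ be the signed distance to $g$, positive on the left, and put $\beta_g=\chi\circ d_g$. The form $\xi_g\,d\beta_g$ does not depend on the orientation of $g$. Define
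\[\Omega_\alpha=\int_{\cG}\xi_g\,d\beta_g\ d\alpha(g).\]
The geodesics passing within $\epsilon$ of a compact set form a compact subset of $\cG$. So $\Omega_\alpha$ is a smooth, closed, $\Gamma$-equivariant $1$-form on $\HH^2$ with values in $\mathfrak{sl}_2\RR$.

\begin{lemma}\label{lem:form}
For small $\epsilon$, the form $\Omega_\alpha$ represents the class of the cocycle \eqref{eqn:cocycle}.
\end{lemma}

\begin{proof}
We have $\int_p^{\gamma p}\Omega_\alpha=\int\xi_g\,\big(\beta_g(\gamma p)-\beta_g(p)\big)\,d\alpha(g)$. Suppose that $\epsilon$ is less than the distance from $p$ to $\tilde\lambda$. For $g$ in a neighborhood of $\tilde\lambda$, the integrand is $0$ if $g$ does not separate $p$ from $\gamma p$. Otherwise it is $\xi_g$, with $g$ oriented as in \eqref{eqn:cocycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosine}]
For small $\epsilon$, any leaves $g\in\tilde\lambda_1$ and $h\in\tilde\lambda_2$ passing within $\epsilon$ of a common point must cross. Otherwise, translating by $\Gamma$ and taking a limit as $\epsilon\to0$ would produce a common leaf. Fix such an $\epsilon$, small enough that Lemma \ref{lem:form} applies to both cocycles.

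Choose $\psi\in C_c^\infty(\HH^2)$ with $\sum_{\gamma\in\Gamma}\psi\circ\gamma=1$. Fubini's theorem for distributions gives
\[\int_Z\langle\Omega_{\alpha_1}\wedge\Omega_{\alpha_2}\rangle=(\alpha_1\otimes\alpha_2)(u),\qquad u(g,h)=\langle\xi_g,\xi_h\rangle\int_{\HH^2}\psi\,d\beta_g\wedge d\beta_h ,\]
where $u\in C_c^\infty(\cG\times\cG)$.

Suppose that $g$ and $h$ cross, and orient them to form a positive basis. Then $(d_g,d_h):\HH^2\to\RR^2$ is an orientation preserving diffeomorphism, since $\sinh d_g$ and $\sinh d_h$ are linear coordinates on the hyperboloid model. Thus $d\beta_g\wedge d\beta_h$ has integral $1$. Its support is compact, locally uniformly for $(g,h)\in\DG$. Therefore
\begin{equation}\label{eqn:unfold}
\sum_{\gamma\in\Gamma}u(\gamma g,\gamma h)=\langle\xi_g,\xi_h\rangle\int_{\HH^2}d\beta_g\wedge d\beta_h=\cos(g,h),
\end{equation}
and the sum is locally finite on $\DG$.

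By the choice of $\epsilon$, the compact set $\supp u\cap(\tilde\lambda_1\times\tilde\lambda_2)$ lies in $\DG$. Choose $\rho\in C_c^\infty(\DG)$ equal to $1$ near it. Then $u=\rho u$ near $\tilde\lambda_1\times\tilde\lambda_2$. By \eqref{eqn:unfold} and local finiteness, $\sum_\gamma(\rho u)\circ\gamma$ equals $\cos$ near the support of $\alpha_1\otimes\alpha_2$ in $\DG$. Hence
\[(\alpha_1\otimes\alpha_2)(u)=(\alpha_1\otimes\alpha_2)(\rho u)=\Cos(\alpha_1,\alpha_2).\]
By Lemma \ref{lem:form} and the two facts above, $\{\ell_{\alpha_1},\ell_{\alpha_2}\}=c\,\Cos(\alpha_1,\alpha_2)$ for a constant $c$ independent of the laminations, the cocycles and $Z$. Wolpert's cosine formula for two simple closed curves \cite{Wol} shows that $c=1$.
\end{proof}

\end{document}
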